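\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\arabic{*}), ref=(\arabic{*})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{\sc Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clco}{\overline{conv}}
\DeclareMathOperator{\dist}{dist}

\title{Strictly convex and smooth norms with Daugavet-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
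A unit vector $x$ of a Banach space is a Daugavet-point if every slice of the unit ball contains points at distance almost $2$ from $x$. The space has the Daugavet property when all its unit vectors are Daugavet-points.

We prove that every separable real Banach space with the Daugavet property has an equivalent norm, arbitrarily close to the given one, which is strictly convex and G\^ateaux smooth and still has the Daugavet property. In particular, $C[0,1]$ and every separable space containing it can be given a strictly convex and smooth norm with the Daugavet property.

We also prove that a separable space has an equivalent strictly convex norm with at least one Daugavet-point if and only if it fails the convex point of continuity property. This norm too can be taken to be smooth.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real and non-zero. The closed unit ball, the unit sphere and the dual of $X$ are written $B_X$, $S_X$ and $X^*$, and \emph{smooth} means G\^ateaux smooth. For $x\in S_X$ and $\eps>0$ let
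\[
\Delta_\eps(x)=\{y\in B_X\colon \|x-y\|\ge 2-\eps\}.
\]
Abrahamsen, Haller, Lima, and Pirk \cite{AHLP} call $x$ a \emph{$\Delta$-point} if $x\in\clco\Delta_\eps(x)$ for all $\eps>0$, and a \emph{Daugavet-point} if $B_X=\clco\Delta_\eps(x)$ for all $\eps>0$. By Hahn--Banach separation, the latter means that every slice of $B_X$ meets every $\Delta_\eps(x)$. A space whose sphere consists of $\Delta$-points is said to have the \emph{diametral local diameter two property (DLD2P)}. For Daugavet-points the corresponding property is a classical one (see \cite[Lemma~2.2]{KSSW} and \cite[Corollary~2.3]{Wer}).

\begin{prop}
For a Banach space $X$ the following statements are equivalent:
\begin{enumerate}
\item $X$ has the Daugavet property, that is, $\|Id-T\|=1+\|T\|$ for every bounded rank-one operator $T$ on $X$;
\item every $x\in S_X$ is a Daugavet-point.
\end{enumerate}
\end{prop}

If $x$ is a Daugavet-point, then $-x$ is joined to points of every slice by segments that lie almost in the sphere. It is natural to ask when this forces the sphere to have actual flat pieces or corners. For $\Delta$-points it need not: $C[0,1]$ has a midpoint locally uniformly rotund norm with the DLD2P \cite{AHNTT}. For Daugavet-points the question proved much harder. Kadets \cite{Kad} asked in 1996 for a strictly convex Banach space with the Daugavet property. The smooth case is recorded in \cite{KMMP}, and the version for a single Daugavet-point in \cite[Question~7.5]{MPRZ}.

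Several results pointed towards a negative answer. A space with the Daugavet property has no weakly locally uniformly rotund points, its dual is neither strictly convex nor smooth, and a rich subspace of $C[0,1]$ is neither strictly convex nor smooth \cite{KMMP}. Positive examples were known only among non-complete spaces \cite{Kad,KMMP,Ham}, until Dantas, Kaasik, and Perreau recently proved the following.

\begin{thm}[\cite{DKP}]\label{thm:DKP}
The space $L_1[0,1]$ has equivalent norms, arbitrarily close to the usual one, which are strictly convex (even weakly midpoint locally uniformly rotund), smooth, and have the Daugavet property.
\end{thm}

These norms are defined from an ergodic transformation, and the proof depends on the structure of $L_1$. To our knowledge no other isomorphic type of space was known to carry a strictly convex or a smooth norm with the Daugavet property. In this paper we determine all separable spaces that do.

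In Section~\ref{sec:daug} we show that \emph{every} separable Banach space with the Daugavet property has an equivalent norm, arbitrarily close to the original one, which is strictly convex, smooth, and has the Daugavet property (Theorem~\ref{thm:main}). Thus, among separable spaces, asking for strict convexity and smoothness in addition to the Daugavet property puts no further restriction on the isomorphic type. This covers $C[0,1]$, all separable spaces containing it, and the Lipschitz-free spaces over separable length spaces (Corollary~\ref{cor:examples}).

In Section~\ref{sec:point} we ask for just one Daugavet-point. Without rotundity this is a weak requirement, since even $\ell_2$ can be renormed to have one \cite{HLPV}. We show that a separable space has an equivalent strictly convex norm with a Daugavet-point exactly when it fails the convex point of continuity property, and that the norm can then be chosen smooth (Theorem~\ref{thm:point}).

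Both proofs rest on a lemma in Section~\ref{sec:tool} which changes the values of functionals in many small steps. Building the Daugavet property one finite-dimensional stage at a time goes back to \cite{Kad,KW}. We also use two classical smoothing devices, averaging over small translations and locally finite sums of convex functions (see \cite{DGZ}). Averaging as usually practised does not preserve the Daugavet property, and most of Section~\ref{sec:daug} is spent on making the two compatible.

\section{Preliminaries}

We begin with two forms of the Daugavet property that will be used below.

\begin{lem}\label{lem:crit}
Let $D$ be a dense subset of a Banach space $X$. Suppose that for all $x,p\in D$ and $\eta>0$ there is a finite set $Y\subset X$ with $\dist(p,\conv Y)<\eta$ and
\[
\|y\|\le\|p\|+\eta,\qquad \|x+y\|\ge\|x\|+\|p\|-\eta\qquad(y\in Y).
\]
Then $X$ has the Daugavet property.
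\end{lem}

\begin{proof}
By density the hypothesis holds for all $x,p\in X$. Given $x,p\in S_X$, apply it to $-x$ and $p$. The set $(1+\eta)^{-1}Y$ lies in $\Delta_{2\eta}(x)$, and its convex hull is within $2\eta$ of $p$. Hence $\clco\Delta_\eps(x)$ contains $S_X$, and so $B_X$, for every $\eps>0$.
\end{proof}

The next lemma is well known (compare \cite[Lemma~2.8]{KSSW}).

\begin{lem}\label{lem:orth}
Let $X$ have the Daugavet property, let $F\subset X$ be a finite-dimensional subspace, and let $\delta>0$. Then the set of $y\in B_X$ satisfying
\begin{equation}\label{eq:orth}
\|z+sy\|\ge(1-\delta)(\|z\|+|s|)\qquad(z\in F,\ s\in\R)
\end{equation}
is weakly dense in $B_X$.
\end{lem}

\begin{proof}
We may assume $F\neq\{0\}$. Let $V\subset B_X$ be non-empty and relatively weakly open. By Shvydkoy's lemma \cite[Lemma~3]{Shv}, for $u\in S_X$ the set $\{y\in V\colon\|u+y\|>2-\delta/2\}$ is non-empty, and it is again relatively weakly open. Running through a finite $\delta/2$-net of $S_F$ we find $y\in V$ with $\|u+y\|>2-\delta$ for all $u\in S_F$. The triangle inequality now gives $\|\alpha u+\beta y\|\ge\alpha+\beta-\delta\max\{\alpha,\beta\}$ for $\alpha,\beta\ge0$, which implies \eqref{eq:orth}.
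\end{proof}

We need two standard facts about smoothness.

Let $X$ be separable. By an \emph{ellipsoid} we mean a set $H=T(B_{\ell_2})$, where $T\colon\ell_2\to X$ is a bounded operator with dense range. If $D$ is the unit ball of an equivalent norm, then $D+H$ is closed, and it is the unit ball of a smooth norm. Indeed, the dual norm $f\mapsto\sup_D f+\|T^*f\|$ is strictly convex.

Next, let $q(x)=\max_{f\in\mathcal F}f(x)$, where $\mathcal F\subset X^*$ is weak$^*$ compact. If only one $f\in\mathcal F$ attains the maximum at $x$, then $q$ is G\^ateaux differentiable at $x$. Indeed, if $f_s\in\mathcal F$ attains the maximum at $x+se$, then $f_s\to f$ weak$^*$ as $s\to0$, and $(q(x+se)-q(x))/s$ lies between $f(e)$ and $f_s(e)$.

Finally, $X$ has the \emph{convex point of continuity property (CPCP)} if every non-empty bounded closed convex subset of $X$ has a point at which its weak and norm topologies agree. Equivalently, every such set has non-empty relatively weakly open subsets of arbitrarily small diameter (see \cite{GGMS}).

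\begin{lem}\label{lem:cpcp}
A separable Banach space $X$ failing the CPCP has an equivalent smooth norm for which there is $K>0$ such that
\begin{equation}\label{eq:far}
\{y\in B_X\colon\dist(y,F)>1/K\}\text{ is weakly dense in }B_X
\end{equation}
for every finite-dimensional subspace $F\subset X$.
\end{lem}

\begin{proof}
Take $\delta>0$ and a non-empty bounded closed convex set $C$ all of whose non-empty relatively weakly open subsets have diameter greater than $\delta$. Every such subset $V$ contains a point at distance greater than $\delta/3$ from any given finite-dimensional subspace. Otherwise $V$ would be covered by finitely many closed balls of radius $\delta/2$. As these are weakly closed, one of them would contain a non-empty relatively weakly open subset of $V$.

Let $H$ be an ellipsoid. The closure of $B_X+C-C+H$ is the unit ball of an equivalent smooth norm. If $z\in B_X-C+H$ and $c\in C$, then every weak neighbourhood of $z+c$ contains a point $z+c'$ with $c'\in C$ and $\dist(c',F+\R z)>\delta/3$. Hence $\dist(z+c',F)>\delta/3$. Passing to the new norm changes distances by a bounded factor.
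\end{proof}

\section{Changing functionals along convex combinations}\label{sec:tool}

We want to replace a point $b$ by a convex combination of points $b_i$, and to alter a given operator so that it takes a prescribed value at $b_i$. One application of the Hahn--Banach theorem would do this, but would leave the values at the other points $b_j$ uncontrolled. The next lemma shows that they can be controlled almost exactly.

\begin{lem}\label{lem:tool}
Let $E$ be a finite-dimensional subspace of a Banach space $X$, let $W$ be a relatively weakly open subset of $B_X$, let $b\in W$, and let $\eta>0$. Let $A\colon X\to\ell_\infty^M$ be a bounded operator, where $M\in\N$, let $a\in\ell_\infty^M$, and let $I$ be the segment from $Ab$ to $a$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $X$ has the Daugavet property, and $R>\max\{\|A\|,\|a\|\}$;
\item \eqref{eq:far} holds for all finite-dimensional $F$, and $R>\|A\|+K\|a-Ab\|$.
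\end{enumerate}
Then there are $b_1,\dots,b_m\in W$ and operators $A_1,\dots,A_m\colon X\to\ell_\infty^M$ such that:
\begin{enumerate}
\item\label{t1} $\dist(b,\conv\{b_1,\dots,b_m\})<\eta$;
\item\label{t2} $\|A_i\|<R$ and $A_i=A$ on $E$ for all $i$;
\item\label{t3} $\dist(A_ib_j,I)<\eta$ for all $i,j$;
\item\label{t4} $\|A_ib_i-a\|<\eta$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i) put $\rho=\max\{\|A\|,\|a\|\}$. We may assume $\rho+\eta<R$, and we fix $\theta\in(0,1)$ with $2R\theta\le\eta/2$. Choose $L\in\N$ so large that $v=(a-Ab)/L$ satisfies $\|v\|/\theta\le\eta/2$ in case (i), and $K\|v\|\le\eta/2$ in case (ii). Put $z_d=Ab+dv\in I$ for $0\le d\le L$.

Call a finite family of triples $(b_i,A_i,d_i)$, with $b_i\in W$ and integers $0\le d_i\le L$, \emph{admissible} if \ref{t1}--\ref{t3} hold and
\[
\|A_ib_i-z_{d_i}\|<\eta/2\quad\text{for all }i.
\]
In case (ii) we also require $\|A_i\|\le\|A\|+d_iK\|v\|$. The single triple $(b,A,0)$ is admissible. We show that a triple with $d_1<L$ can be replaced by finitely many triples with third entry $d_1+1$, without losing admissibility. After finitely many replacements all $d_i$ equal $L$, and the lemma follows.

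Let $F$ be the span of $E$ and all the $b_i$, and let
\[
V=\{y\in W\colon \|A_1y-z_{d_1}\|<\eta/2\text{ and }\dist(A_iy,I)<\eta\text{ for all }i\}.
\]
This is a relatively weakly open subset of $B_X$ containing $b_1$. We claim that for all $y$ in a weakly dense subset $V_0$ of $V$ there is an operator $A_y$ with
\begin{equation}\label{eq:step}
A_y=A_1\text{ on }F,\qquad A_yy=A_1y+v,\qquad\|A_y-A_1\|\le\eta/2,
\end{equation}
which obeys the norm bounds required of a triple with third entry $d_1+1$.

In case (ii) take $y\in V$ with $\dist(y,F)>1/K$. There is $g\in X^*$ with $g|_F=0$, $g(y)=1$ and $\|g\|\le K$. Put $A_y=A_1+g\otimes v$.

In case (i) choose $\delta>0$ with $\max\{\|A_1\|,\rho+\eta\}<(1-\delta)R$, and take $y\in V$ satisfying \eqref{eq:orth}. The vector $u=A_1y+v/\theta$ has norm less than $\rho+\eta$. So the operator $z+sy\mapsto A_1z+su$ on $F+\R y$ has norm less than $R$. Extend it, coordinate by coordinate, to an operator $B$ on $X$ of the same norm, and put $A_y=(1-\theta)A_1+\theta B$. This proves the claim.

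Now $b_1\in\clco V_0$. Choose $y_1,\dots,y_r\in V_0$ with a convex combination so close to $b_1$ that \ref{t1} survives when $b_1$ is replaced by $y_1,\dots,y_r$. The new triples are $(y_l,A_{y_l},d_1+1)$. For $j\ne1$ we have $A_{y_l}b_j=A_1b_j$, and $\dist(A_jy_l,I)<\eta$ because $y_l\in V$. Finally, \eqref{eq:step} gives
\[
\|A_{y_l}y_{l'}-z_{d_1}\|<\eta,\qquad
\|A_{y_l}y_l-z_{d_1+1}\|=\|A_1y_l-z_{d_1}\|<\eta/2
\]
for all $l,l'$. Hence the new family is admissible.
\end{proof}

\section{Strictly convex and smooth norms with the Daugavet property}\label{sec:daug}

This section is devoted to the following result.

\begin{thm}\label{thm:main}
Let $X$ be a separable Banach space with the Daugavet property and let $\lambda>1$. Then there is a norm $N$ on $X$ such that:
\begin{enumerate}
\item $\lambda^{-1}\|x\|\le N(x)\le\lambda\|x\|$ for all $x\in X$;
\item $(X,N)$ has the Daugavet property;
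\item $N$ is strictly convex and smooth.
\end{enumerate}
\end{thm}

The norm will be an average of seminorms $q^k_t$, where $k\ge0$ is an integer and $t$ runs through a Hilbert cube. The same vectors will witness the Daugavet property for all $k\le n$ and all $t$, so that the property passes to the average. Strict convexity comes from the sum over $k$. For smoothness we arrange that $q^k_t(x)$ is convex in each coordinate of $t$, and that its partial derivatives determine the supporting functional at $x$.

\subsection{The construction}
Fix $0<\eps\le1/10$ and put $R=(1-\eps)^{-3}$, so that $R(1+\eps)<2$. Take an ellipsoid $H\subset\eps B_X$ and let $|\cdot|$ be the smooth norm with unit ball $U=B_X+H$. Its dual ball is denoted by $U^\circ$. We have $|x|\le\|x\|\le(1+\eps)|x|$.

Let $D$ be a countable dense subset of $X\setminus\{0\}$. Choose three sequences, each taking every one of its possible values infinitely often:
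\begin{itemize}
\item $(x_n,p_n)$ runs through $D\times D$;
\item $\psi_n$ runs through a countable weak$^*$ dense subset of $U^\circ$;
\item $(e_n,\varphi_n)$ runs through the product of a countable dense subset of $\frac14B_X$ and a countable weak$^*$ dense subset of $B_{X^*}$.
\end{itemize}
Define $L_n\colon X^*\to X^*$ by
\[
L_nf=\tfrac14\bigl(f+f(e_n)\varphi_n\bigr).
\]
Then $\|L_n\|\le5/16$, and $L_nf\in U^\circ$ whenever $\|f\|\le R$.

Choose $\delta_n>0$ with $\prod_n(1+\delta_n)\le1+\eps$. Give $Q=\prod_n[0,\delta_n]$ the product topology and the product of the normalized Lebesgue measures. Let $\Sigma$ be the set of finite subsets of $\N=\{1,2,\dots\}$, and write $[n]=\{1,\dots,n\}$ and $t^\sigma=\prod_{j\in\sigma}t_j$, with $t^\emptyset=1$. For $t\in Q$ we have
\[
\sum_{\sigma\in\Sigma}t^\sigma\le1+\eps,\qquad
R\sum_{\sigma\not\subset[n]}t^\sigma\le\gamma_n,
\]
where $\gamma_n\to0$ does not depend on $t$.

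An \emph{array} is a family $G=(G_\sigma)_{\sigma\in\Sigma}$ in $RB_{X^*}$. The arrays form a compact space in the product of the weak$^*$ topologies. For $t\in Q$ put
\[
G_t=\sum_{\sigma\in\Sigma}t^\sigma G_\sigma\in X^*.
\]
Then $\|G_t\|\le R(1+\eps)$, and $G_t(x)$ is jointly continuous in $G$, $t$ and $x$. We say that $G$ has \emph{order $n$} if $G_\sigma=0$ for $\sigma\not\subset[n]$ and $\|G_\sigma\|<R$ for all $\sigma$. We use three ways of forming arrays.
\begin{itemize}
\item For $f\in U^\circ$, the \emph{root} $\hat f$ has $\hat f_\emptyset=f$ and all other entries zero.
\item If $G$ has order $n-1$, then $P_nG$ is the array of order $n$ with
\[
(P_nG)_\sigma=G_\sigma,\qquad(P_nG)_{\sigma\cup\{n\}}=L_nG_\sigma\qquad(\sigma\subset[n-1]).
\]
\item For $\pi\in\Sigma$, the \emph{shift} $S_\pi G$ has $(S_\pi G)_\tau=G_{\pi\cup\tau}$ if every element of $\tau$ exceeds every element of $\pi$, and $(S_\pi G)_\tau=0$ otherwise.
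\end{itemize}
Thus $S_\emptyset G=G$ and $(S_\pi G)_\emptyset=G_\pi$. A shift of a shift of $G$ is a shift of $G$ or zero. If $G$ has order $n-1$ and $\pi\subset[n]$, then
\begin{equation}\label{eq:shift}
S_\pi P_nG=
\begin{cases}
P_nS_\pi G&\text{if }n\notin\pi,\\
\text{the root of }L_nG_{\pi\setminus\{n\}}&\text{if }n\in\pi.
\end{cases}
\end{equation}

\begin{lem}\label{lem:stages}
Let $\cW_0^0=\{0\}$. For $n\ge1$ there are increasing finite-dimensional subspaces $E_n\ni x_n,p_n,e_n$, finite sets $Y_n\subset E_{n+1}$, and finite symmetric sets $\cV_n^k\subset\cW_n^k$, $0\le k\le n$, of arrays of order $n$ with the following properties.
\begin{enumerate}
\item\label{s1} $\cV_n^n=\{\pm\hat\psi_n\}$, and $\cV_n^k=P_n(\cW_{n-1}^k)$ for $0<k<n$. The set $\cV_n^0$ consists of $P_n(\cW_{n-1}^0)$ and some roots.
\item\label{s2} Every array in $\cW_n^k$ agrees on $E_n$, entry by entry, with an array in $\cV_n^k$.
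\item\label{s3} $\dist(p_n,\conv Y_n)\le2\|p_n\|/n$ and $Y_n\subset2\|p_n\|B_X$.
\item\label{s4} Put $w^k_{n,t}(x)=\max\{G_t(x)\colon G\in\cW_n^k\}$. For $y\in Y_n$, $t\in Q$ and $0\le k\le n$,
\begin{gather*}
|x_n|\le w^0_{n,t}(x_n),\qquad\max\{|p_n|,|y|\}\le w^0_{n,t}(p_n),\\
w^k_{n,t}(y)\le w^k_{n,t}(p_n)+2\|p_n\|/n,\\
w^k_{n,t}(x_n+y)\ge w^k_{n,t}(x_n)+w^k_{n,t}(p_n)-2\|p_n\|/n.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by induction, starting from $E_0=\{0\}$ and $Y_0=\emptyset$. We also maintain that $\cW_n^0$ contains $0$ and every $\cW_n^k$, and is closed under shifts.

Let $n\ge1$ and write $p=p_n$. Choose $f,g\in U^\circ$ with $f(x_n)=|x_n|$ and $g(p)=|p|$. Define the sets $\cV_n^k$ by \ref{s1}, where the roots put into $\cV_n^0$ are those of
\[
\pm f,\quad\pm g,\quad\pm\psi_n,\quad\text{and}\quad L_nG_\sigma\quad(G\in\cW_{n-1}^0,\ \sigma\subset[n-1]).
\]
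Then $\cV_n^0$ contains every $\cV_n^k$, and by \eqref{eq:shift} it is closed under shifts. Put
\[
\mu=\min_{t\in Q}\max_{G\in\cV_n^0}G_t(p),\qquad
\nu=\max\{|G_\sigma(p)|\colon G\in\cV_n^0,\ \sigma\subset[n]\}.
\]
We have $|p|\le\mu\le R\|p\|$. Since $\cV_n^0$ is symmetric and closed under shifts, some $G\in\cV_n^0$ has $G_\emptyset(p)=\nu$. For this array $G_t(p)\ge(1-\eps)\nu$ for all $t$, and therefore
\begin{equation}\label{eq:numu}
\nu\le\mu/(1-\eps).
\end{equation}
As $p\in\mu U$, we can write $p=\mu(b+r)$ with $b\in B_X$ and $r\in H$. Let $E_n$ be the span of $E_{n-1}$, $Y_{n-1}$ and $x_n,p,e_n,r$.

Let $\Gamma$ be the finite set of triples $(G,J,\sigma)$ with $G,J\in\cV_n^0$ and $\sigma\subset[n]$. Define $A\colon X\to\ell_\infty(\Gamma)$ and $a\in\ell_\infty(\Gamma)$ by
\[
(Ax)_{(G,J,\sigma)}=G_\sigma(x),\qquad
a_{(G,J,\sigma)}=\frac{J_\sigma(p)}{\mu}-G_\sigma(r).
\]
Then $\|A\|<R$, and \eqref{eq:numu} gives $\|a\|\le(1-\eps)^{-1}+R\eps<R$. Apply Lemma~\ref{lem:tool}, case (i), with $E=E_n$, $\eta=1/n$ and $W=\{z\in B_X\colon\|Az-Ab\|<1/n\}$. We obtain points $b_i$ and operators $A_i$. Put
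\[
y_i=\mu(b_i+r),\qquad Y_n=\{y_1,\dots,y_m\}.
\]
Then $|y_i|\le\mu$, and \ref{s3} holds because $(1+\eps)\mu\le2\|p\|$.

For $G,J\in\cV_n^0$ let $[G,J]^i$ be the array of order $n$ whose entry at $\sigma\subset[n]$ is the $(G,J,\sigma)$ coordinate of $A_i$. It agrees with $G$ on $E_n$, and in particular at $r$. So Lemma~\ref{lem:tool} provides numbers $s_{ij}\in[0,1]$, with $s_{ii}=1$, such that for all $G$, $J$ and $\sigma$
\begin{equation}\label{eq:values}
\begin{gathered}
\bigl|[G,J]^i_\sigma(y_j)-(1-s_{ij})G_\sigma(p)-s_{ij}J_\sigma(p)\bigr|<\mu/n,\\
|G_\sigma(y_j)-G_\sigma(p)|<\mu/n.
\end{gathered}
\end{equation}
Define
\begin{align*}
\cW_n^k&=\cV_n^k\cup\{\pm[G,J]^i\colon G,J\in\cV_n^k,\ i\le m\}\qquad(1\le k\le n),\\
\cW_n^0&=\cV_n^0\cup\{\pm S_\pi[G,J]^i\colon G,J\in\cV_n^0,\ i\le m,\ \pi\subset[n]\}.
\end{align*}
The additional induction hypotheses hold. So does \ref{s2}, since $S_\pi[G,J]^i$ agrees on $E_n$ with $S_\pi G\in\cV_n^0$.

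It remains to check \ref{s4}. The first line follows from the roots $\hat f$, $\hat g$ and from $|y_i|\le\mu$. By \eqref{eq:values}, the entries of any array in $\cW_n^k$, evaluated at $y_j$, are within $\mu/n$ of the entries of a convex combination of two arrays in $\cV_n^k$, evaluated at $p$. Multiplying by $t^\sigma$ and summing gives the second line. For the third line use \ref{s2} to pick $G,J\in\cV_n^k$ with $G_t(x_n)=w^k_{n,t}(x_n)$ and $J_t(p)=w^k_{n,t}(p)$. Then
\[
[G,J]^i_t(x_n+y_i)\ge G_t(x_n)+J_t(p)-(1+\eps)\mu/n.\qedhere
\]
\end{proof}

Note that $\bigcup_nE_n$ is dense in $X$. For $k\ge0$ let
\[
\cK^k=\bigcap_{m>k}\ \overline{\bigcup_{n\ge m}\cW_n^k},\qquad
q^k_t(x)=\max_{G\in\cK^k}G_t(x).
\]
The set $\cK^k$ is non-empty, compact and symmetric. Hence $q^k_t$ is a seminorm bounded by $R(1+\eps)\|\cdot\|$, and $q^k_t(x)$ is continuous in $t$. The next lemma says that the later stages leave the earlier ones intact.

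\begin{lem}\label{lem:trace}
Let $n\ge1$, $0\le k\le n$ and $G\in\cK^k$. Then there is an array $J$ such that $G_\sigma=J_\sigma$ on $E_n$ for all $\sigma\subset[n]$, and either $J\in\cV_n^k$, or $k=0$ and $J$ is a root.
\end{lem}

\begin{proof}
The arrays $G$ admitting such a $J$ form a closed set, because $\cV_n^k$ is finite and $U^\circ$ is weak$^*$ compact. We show by induction on $m\ge n$ that this set contains $\cW_m^k$. For $m=n$ this is Lemma~\ref{lem:stages}\,\ref{s2}. For $m>n$, an array in $\cW_m^k$ agrees on $E_m\supset E_n$ with one in $\cV_m^k$. The latter lies in $P_m(\cW_{m-1}^k)$, or else it is a root and $k=0$. Since $P_m$ does not change the entries with $\sigma\subset[n]$, the induction step follows.
\end{proof}

Let $k\le n$. If $G\in\cW_n^k$, then the arrays $P_m\cdots P_{n+1}G\in\cW_m^k$ converge, as $m\to\infty$, to an element of $\cK^k$ with the same entries as $G$ for $\sigma\subset[n]$. Therefore
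\begin{equation}\label{eq:lower}
q^k_t(x)\ge w^k_{n,t}(x)-\gamma_n\|x\|\qquad(x\in X).
\end{equation}
Conversely, apply Lemma~\ref{lem:trace} with $n+1$ in place of $n$ and use Lemma~\ref{lem:stages}\,\ref{s1}. For $x\in E_{n+1}$ we get
\begin{equation}\label{eq:upper}
\begin{aligned}
q^k_t(x)&\le w^k_{n,t}(x)+\gamma_n\|x\|\qquad(1\le k\le n),\\
q^0_t(x)&\le\max\{w^0_{n,t}(x),|x|\}+\gamma_n\|x\|.
\end{aligned}
\end{equation}
Every $x\in D$ equals $x_n$ for infinitely many $n$. So \eqref{eq:lower} and Lemma~\ref{lem:stages}\,\ref{s4} give $q_t^0(x)\ge|x|$ on $D$, and hence on $X$.

We now define
\[
q^k(x)=\int_Qq^k_t(x)\,dt,\qquad N(x)=q^0(x)+\eps\sum_{k=1}^\infty2^{-k}q^k(x).
\]
Then $N$ is a norm with $(1+\eps)^{-1}\|x\|\le N(x)\le R(1+\eps)^2\|x\|$. For small $\eps$ this is the first assertion of Theorem~\ref{thm:main}.

\subsection{The Daugavet property and strict convexity}

\begin{prop}\label{prop:dp}
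The space $(X,N)$ has the Daugavet property.
\end{prop}

\begin{proof}
Fix $x,p\in D$ and let $n$ run through the indices with $(x_n,p_n)=(x,p)$. Combining \eqref{eq:lower} and \eqref{eq:upper} with Lemma~\ref{lem:stages}\,\ref{s3} and \ref{s4}, we find $\alpha_n\to0$ such that
\[
q^k_t(y)\le q^k_t(p)+\alpha_n,\qquad q^k_t(x+y)\ge q^k_t(x)+q^k_t(p)-\alpha_n
\]
for all $y\in Y_n$, $t\in Q$ and $k\le n$. Integrate over $t$ and sum over $k\le n$. The terms with $k>n$ contribute at most $2^{1-n}\eps\|\cdot\|$ to $N$, and the sets $Y_n$ are uniformly bounded. So the same two inequalities hold for $N$, with another null sequence in place of $(\alpha_n)$. Since $\dist(p,\conv Y_n)\to0$, Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{prop}\label{prop:sc}
The norm $N$ is strictly convex.
\end{prop}

\begin{proof}
Suppose that $x\ne z$, $N(x)=N(z)=1$ and $N(x+z)=2$. Then $q^k(x+z)=q^k(x)+q^k(z)$ for every $k$. Since $z$ is not a positive multiple of $x$, some value $\psi$ of the sequence $(\psi_n)$ satisfies $\psi(x)>0>\psi(z)$.

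Let $k$ run through the indices with $\psi_k=\psi$. Then $\cV_k^k=\{\pm\hat\psi\}$, and Lemma~\ref{lem:trace} with $n=k$ gives
\[
\bigl|q^k(u)-|\psi(u)|\bigr|\le\gamma_k\|u\|\qquad(u\in E_k).
\]
The seminorms $q^k$ are uniformly bounded, so $q^k(u)\to|\psi(u)|$ for every $u\in X$. We get $|\psi(x)+\psi(z)|=|\psi(x)|+|\psi(z)|$, a contradiction.
\end{proof}

\subsection{Smoothness}

\begin{lem}\label{lem:unique}
Let $x\in X\setminus\{0\}$ and $k\ge0$. For almost every $t\in Q$, all arrays $G\in\cK^k$ with $G_t(x)=q^k_t(x)$ give the same functional $G_t$.
\end{lem}

\begin{proof}
For each array $G$, the number $G_t(x)$ is an affine function of the coordinate $t_m$. Its slope is $\partial_mG_t(x)$, where
\[
\partial_mG_t=\sum_{\sigma\not\ni m}t^\sigma G_{\sigma\cup\{m\}},\qquad\|\partial_mG_t\|\le R(1+\eps).
\]
Hence $q^k_t(x)$ is convex in each $t_m$. By Fubini's theorem, for almost every $t$ it has a two-sided partial derivative with respect to every $t_m$. Fix such a $t$, and let $G,G'\in\cK^k$ both attain the maximum defining $q^k_t(x)$. An affine minorant touching a convex function at a point of differentiability is its tangent, so
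\begin{equation}\label{eq:slopes}
\partial_mG_t(x)=\partial_mG'_t(x)\qquad(m\in\N).
\end{equation}

Put $f=G_t$ and $f'=G'_t$, and suppose that $f\ne f'$. Choose a value $(e,\varphi)$ of the sequence $(e_n,\varphi_n)$ with $f(e)\ne f'(e)$ and $\varphi(x)\ne0$. Let $\Lambda$ be the infinite set of $m>k$ with $(e_m,\varphi_m)=(e,\varphi)$. By Lemma~\ref{lem:trace} and Lemma~\ref{lem:stages}\,\ref{s1}, for each $m\in\Lambda$ the entries $G_\sigma$, $\sigma\subset[m]$, agree on $E_m$ with those of
\begin{enumerate}[label=(\alph*)]
\item an array of the form $P_mJ$, or
\item a root, in which case $k=0$.
\end{enumerate}
After shrinking $\Lambda$ to an infinite subset, we may assume that $G$ satisfies the same alternative for all $m\in\Lambda$, and likewise $G'$.

Suppose that $G$ satisfies (a). Since $e_m\in E_m$, we have $G_{\sigma\cup\{m\}}=L_mG_\sigma$ on $E_m$ for $\sigma\subset[m-1]$. Thus $|\partial_mG_t(z)-(L_mf)(z)|\le2\gamma_{m-1}\|z\|$ for $z\in E_m$. The functionals involved are uniformly bounded and $\dist(x,E_m)\to0$, so
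\[
\lim_{m\in\Lambda}\partial_mG_t(x)=\tfrac14\bigl(f(x)+f(e)\varphi(x)\bigr).
\]
Suppose that $G$ satisfies (b). For $z\in E_m$ we then have $|\partial_mG_t(z)|\le\gamma_{m-1}\|z\|$ and $|f(z)|\le|z|+\gamma_m\|z\|$. Hence
\[
\lim_{m\in\Lambda}\partial_mG_t(x)=0\qquad\text{and}\qquad f\in U^\circ.
\]
The same conclusions hold for $G'$ and $f'$. There are three cases.

If both arrays satisfy (a), then \eqref{eq:slopes} and $f(x)=f'(x)$ give $f(e)\varphi(x)=f'(e)\varphi(x)$. This contradicts the choice of $(e,\varphi)$.

If both satisfy (b), then $f,f'\in U^\circ$ and $f(x)=f'(x)=q^0_t(x)\ge|x|$. This contradicts the smoothness of $|\cdot|$.

If, say, $G$ satisfies (a) and $G'$ satisfies (b), then $k=0$, and \eqref{eq:slopes} gives $f(x)+f(e)\varphi(x)=0$. This is impossible, since $f(x)\ge|x|>\|x\|/2$, whereas $|f(e)\varphi(x)|\le R(1+\eps)\|x\|/4<\|x\|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
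In view of Propositions~\ref{prop:dp} and~\ref{prop:sc}, only smoothness is left. Let $x\ne0$. The set $\{G_t\colon G\in\cK^k\}$ is weak$^*$ compact. So by Lemma~\ref{lem:unique}, the seminorm $q^k_t$ is G\^ateaux differentiable at $x$ for every $k$ and almost every $t$. The difference quotients in a direction $e$ are bounded by $2\|e\|$. By dominated convergence $N$ is G\^ateaux differentiable at $x$.
\end{proof}

A separable Banach space containing an isomorphic copy of $C[0,1]$ can be renormed to have the Daugavet property \cite[Corollary~8.4.12]{KMRZW}. The Lipschitz-free space over a complete length space has the Daugavet property \cite{GPRZ}. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:examples}
Each of the following spaces has an equivalent strictly convex and smooth norm with the Daugavet property:
\begin{enumerate}
\item any separable Banach space containing $C[0,1]$, in particular $C(K)$ for an uncountable compact metric space $K$;
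\item the Lipschitz-free space over a separable complete length space with more than one point.
\end{enumerate}
\end{cor}

\section{Strictly convex norms with a Daugavet-point}\label{sec:point}

We turn to norms for which a single unit vector is required to be a Daugavet-point.

\begin{thm}\label{thm:point}
For a separable Banach space $X$ the following statements are equivalent:
\begin{enumerate}
\item\label{p1} $X$ has an equivalent strictly convex and smooth norm with a Daugavet-point;
\item\label{p2} $X$ has an equivalent strictly convex norm with a Daugavet-point;
\item\label{p3} $X$ fails the CPCP.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{p1} $\Rightarrow$ \ref{p2} needs no proof.

\ref{p2} $\Rightarrow$ \ref{p3}. Let $x$ be a Daugavet-point of a strictly convex space $X$ with the CPCP. Then $B_X$ has a point of weak-to-norm continuity $d\in S_X$. An extreme point of continuity of a bounded closed convex set lies in slices of arbitrarily small diameter \cite{LLT}, so $d$ and $-d$ do. All these slices meet every $\Delta_\eps(x)$, and hence $\|x-d\|=\|x+d\|=2$ (this step is from \cite{JRZ}). Strict convexity gives both $x=-d$ and $x=d$, which is absurd.

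\ref{p3} $\Rightarrow$ \ref{p1}. By Lemma~\ref{lem:cpcp} we may assume that the norm is smooth and satisfies \eqref{eq:far}. Take an injective compact operator $T\colon X\to\ell_2$ with $\|T\|\le1$, and put
\[
\chi(s)=4\bigl(s-\tfrac12\bigr)_+^2,\qquad
\Phi_0(z)=\chi(\|z\|)+\|Tz\|^2,\qquad B_0=\{\Phi_0\le1\}.
\]
The function $\Phi_0$ is continuous, strictly convex and G\^ateaux differentiable, and $\frac12B_X\subset B_0\subset B_X$. Fix $x_0$ with $\Phi_0(x_0)=1$. Let $f_0$ be the unique functional with $f_0(x_0)=1=\max_{B_0}f_0$. Then $\|f_0\|\le2$, and $|f_0|<1$ on $B_0\setminus\{\pm x_0\}$. Put $R=3+4K$.

\emph{The norm.} Let $(p_n)$ run through a countable dense subset of $X$, taking each value infinitely often. We define finite sets $Y_n\subset X$ and $\mathcal G_n\subset X^*$ by induction, and we put
\[
\Phi_n(z)=\Phi_{n-1}(z)+n^2\sum_{g\in\mathcal G_n}\bigl(|g(z)|-1-\tfrac1n\bigr)_+^2.
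\]
Let $E_n$ be the span of $x_0,p_1,\dots,p_n$ and $Y_1,\dots,Y_{n-1}$. If $\Phi_{n-1}(p_n)\ge1$, let $Y_n=\mathcal G_n=\emptyset$. Otherwise put $\mu=\max\{\|p_n\|,\frac12\}\le1$ and $b=p_n/\mu$. The function $\Psi=\Phi_{n-1}-\chi(\|\cdot\|)$ is weakly continuous on bounded sets. Since $\chi(\mu)=\chi(\|p_n\|)$, the set
\[
W=\{z\in B_X\colon\chi(\mu)+\Psi(\mu z)<1\}
\]
is a relatively weakly open neighbourhood of $b$. Apply Lemma~\ref{lem:tool}, case (ii), with $M=1$, $E=E_n$, $A=f_0$, $a=-1/\mu$ and $\eta=1/n$. This is allowed because $|a-f_0(b)|\le4$. Write $g_i$ for the resulting functionals and put $y_i=\mu b_i$. Let $Y_n$ and $\mathcal G_n$ consist of the $y_i$ and the $g_i$, respectively. Then
\begin{equation}\label{eq:point}
\begin{gathered}
\dist(p_n,\conv Y_n)<\tfrac1n,\qquad\Phi_{n-1}(y_i)<1,\qquad\|g_i\|<R,\\
g_i=f_0\text{ on }E_n,\qquad|g_i(y_j)|\le1+\tfrac1n,\qquad g_i(y_i)\le-1+\tfrac1n.
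\end{gathered}
\end{equation}

Let $\Phi=\sup_n\Phi_n$ and $B=\{\Phi\le1\}$. The set $B$ is closed, convex and symmetric, and $R^{-1}B_X\subset B\subset B_0$. So it is the unit ball of an equivalent norm $N$. By the definition of $\Phi_n$,
\begin{equation}\label{eq:gN}
|g(z)|\le\bigl(1+\tfrac2n\bigr)N(z)\qquad(g\in\mathcal G_n,\ z\in X).
\end{equation}
The functionals chosen at stage $n$ or later coincide with $f_0$ on $E_n$, so
\begin{equation}\label{eq:frozen}
\Phi=\Phi_{n-1}\quad\text{on }E_n\cap B_0.
\end{equation}

\emph{The point $x_0$ is a Daugavet-point.} By \eqref{eq:frozen} we have $\Phi(x_0)=1$, and hence $N(x_0)=1$. For $y\in Y_n\subset E_{n+1}$, \eqref{eq:point} and \eqref{eq:frozen} give $\Phi(y)=\Phi_n(y)=\Phi_{n-1}(y)<1$, so $y\in B$. By \eqref{eq:point} and \eqref{eq:gN},
\[
N(x_0-y)\ge\frac{2-1/n}{1+2/n}\qquad(y\in Y_n).
\]
If $p$ is a value of $(p_n)$ with $N(p)<1$, then $\Phi(p)<1$ by convexity. So $\dist(p,\conv Y_n)<1/n$ for the infinitely many $n$ with $p_n=p$. Such points $p$ are dense in $B$, and therefore $x_0$ is a Daugavet-point of $(X,N)$.

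\emph{Strict convexity and smoothness.} For $g\in\mathcal G_n$ and $z\in X$ we have $|g(z)-f_0(z)|\le(R+2)\dist(z,E_n)$. It follows that near any point of the open set $O=\{|f_0|<1\}$ only finitely many of the terms defining $\Phi$ are non-zero. Thus $\Phi$ is continuous and G\^ateaux differentiable on $O$, which contains $B\setminus\{\pm x_0\}$.

Let $z\ne z'$ be points of $B$. By strict convexity of $\Phi_0$, their midpoint satisfies $\Phi<1$. In particular it is not $\pm x_0$, so it lies in $O$ and is an interior point of $B$. Hence $N$ is strictly convex.

If $N(z)=1$ and $z\ne\pm x_0$, then $\Phi(z)=1$ by continuity. Every functional supporting $B$ at $z$ is then a multiple of the derivative $\Phi'(z)$, so $z$ is a smooth point. Finally, let $f$ support $B$ at $x_0$. Since $g(x_0)=1$ for every $g$ in every $\mathcal G_j$, we have $\Phi_{n-1}=\Phi_0$ near $x_0$. By \eqref{eq:frozen}, the sets $B\cap E_n$ and $B_0\cap E_n$ coincide near $x_0$. So $f$ supports $B_0\cap E_n$ at $x_0$ for every $n$. Hence $f$ supports $B_0$ at $x_0$ and is a multiple of $f_0$. Thus $\pm x_0$ are smooth points as well.
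\end{proof}

Since $c_0$ fails the CPCP, we obtain the following.

\begin{cor}
Every separable Banach space containing $c_0$ has an equivalent strictly convex and smooth norm with a Daugavet-point.
\end{cor}

\begin{rem}
Separability cannot be removed from Theorem~\ref{thm:main} or from Theorem~\ref{thm:point}. The space $\ell_\infty/c_0=C(\beta\N\setminus\N)$ has the Daugavet property. It has no equivalent strictly convex norm \cite{Bou}, and since it contains $\ell_\infty$, it has no equivalent smooth norm \cite{Day}. Moreover, by \cite{KMMP} the norm in Theorem~\ref{thm:main} cannot be weakly locally uniformly rotund or Fr\'echet smooth, and its dual norm cannot be strictly convex or smooth.
\end{rem}

We do not know whether the norm in Theorem~\ref{thm:main} can always be made weakly midpoint locally uniformly rotund, as it is in Theorem~\ref{thm:DKP}. Our proof also uses the full Daugavet property to keep the entries of the arrays bounded, and so it leaves open the analogous question for $\Delta$-points.

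\begin{prob}
Does every separable Banach space with the DLD2P have an equivalent strictly convex and smooth norm with the DLD2P?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AHNTT} T.~A. Abrahamsen, P.~H\'ajek, O.~Nygaard, J.~Talponen, and S.~Troyanski, \emph{Diameter 2 properties and convexity}, Studia Math. \textbf{232} (2016), 227--242.

\bibitem{AHLP} T.~A. Abrahamsen, R.~Haller, V.~Lima, and K.~Pirk, \emph{Delta- and Daugavet points in Banach spaces}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 475--496.

\bibitem{Bou} J.~Bourgain, \emph{$\ell^\infty/c_0$ has no equivalent strictly convex norm}, Proc. Amer. Math. Soc. \textbf{78} (1980), 225--226.

\bibitem{DKP} S.~Dantas, J.~K. Kaasik, and Y.~Perreau, \emph{A strictly convex and smooth Banach space with the Daugavet property}, preprint (2026), arXiv:2609.12562.

\bibitem{Day} M.~M. Day, \emph{Strict convexity and smoothness of normed spaces}, Trans. Amer. Math. Soc. \textbf{78} (1955), 516--528.

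\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{GPRZ} L.~Garc\'ia-Lirola, A.~Proch\'azka, and A.~Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, J. Math. Anal. Appl. \textbf{464} (2018), 473--492.

\bibitem{GGMS} N.~Ghoussoub, G.~Godefroy, B.~Maurey, and W.~Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{HLPV} R.~Haller, J.~Langemets, Y.~Perreau, and T.~Veeorg, \emph{Unconditional bases and Daugavet renormings}, J. Funct. Anal. \textbf{286} (2024), 110421.

\bibitem{Ham} S.~Hamad, \emph{About smooth and non-poor subspaces of Daugavet spaces}, preprint (2026), arXiv:2604.24529.

\bibitem{JRZ} M.~Jung and A.~Rueda Zoca, \emph{Daugavet points and $\Delta$-points in Lipschitz-free spaces}, Studia Math. \textbf{265} (2022), 37--55.

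\bibitem{Kad} V.~M. Kadets, \emph{Some remarks concerning the Daugavet equation}, Quaestiones Math. \textbf{19} (1996), 225--235.

\bibitem{KMMP} V.~Kadets, M.~Mart\'in, J.~Mer\'i, and R.~Pay\'a, \emph{Convexity and smoothness of Banach spaces with numerical index one}, Illinois J. Math. \textbf{53} (2009), 163--182.

\bibitem{KMRZW} V.~Kadets, M.~Mart\'in, A.~Rueda Zoca, and D.~Werner, \emph{Banach spaces with the Daugavet property}, preliminary version, DIGIBUG, University of Granada, 2025.

\bibitem{KSSW} V.~M. Kadets, R.~V. Shvidkoy, G.~G. Sirotkin, and D.~Werner, \emph{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{KW} V.~Kadets and D.~Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1765--1773.

\bibitem{LLT} B.-L. Lin, P.-K. Lin, and S.~L. Troyanski, \emph{Characterizations of denting points}, Proc. Amer. Math. Soc. \textbf{102} (1988), 526--528.

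\bibitem{MPRZ} M.~Mart\'in, Y.~Perreau, and A.~Rueda Zoca, \emph{Diametral notions for elements of the unit ball of a Banach space}, Dissertationes Math. \textbf{594} (2024).

\bibitem{Shv} R.~V. Shvydkoy, \emph{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\bibitem{Wer} D.~Werner, \emph{Recent progress on the Daugavet property}, Irish Math. Soc. Bull. \textbf{46} (2001), 77--97.

\end{thebibliography}

\end{document}
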